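\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pscal}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Hartree-Fock excited states]{A short proof of the existence of Hartree-Fock excited states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin proved that, for a repulsive interaction, the Hartree-Fock energy of $N$ particles satisfies the Palais-Smale condition below the ground state energy of $N-1$ particles. He deduced that every minimax level under this threshold carries a critical point of controlled Morse index, and that neutral and positively charged molecules have infinitely many such levels. We give a short proof of these results. Koopmans' identity keeps the orbital energies of any state below the threshold away from zero, and compactness follows by testing the equation against a single function.
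\end{abstract}

\maketitle

In Hartree-Fock theory, the stationary states of $N$ electrons are the critical points of the energy among Slater determinants. For neutral and positively charged molecules, Lieb and Simon~\cite{LieSim} found a minimizer, and Lions~\cite{Lions} found a sequence of critical points with energies tending to $0$. Lewin~\cite{Lewin} then constructed infinitely many critical points below $J^V(N-1)$, the Hartree-Fock ground state energy of $N-1$ electrons. This is the nonlinear counterpart of the Zhislin-Sigalov theorem on the bound states of the Schr\"odinger operator.

The heart of~\cite{Lewin} is the Palais-Smale condition below $J^V(N-1)$. Its proof relies on the geometric methods of~\cite{Friesecke,Lewin-11}, which describe the weak limit of a sequence of determinants as a mixture of states with $0,\dots,N$ particles. Equations are then derived for the limiting orbitals, which may have lost mass, and are used to estimate the energy of the $N$-particle component. Jeon and Jin~\cite{JeoJin} have recently treated interactions of any sign, by expanding the energy over the $2^N$ ways in which the particles can stay or escape.

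We show here that, in Lewin's setting, there is no need to analyze the weak limit. Let $h_\Psi$ be the mean-field operator of a determinant $\Psi$, and let $\Psi^j$ be obtained by deleting the orbital $\phi_j$. Koopmans' identity~\cite{Koopmans} gives
\[
\pscal{\phi_j,h_\Psi\phi_j}=\cE^V(\Psi)-\cE^V(\Psi^j)\leq \cE^V(\Psi)-J^V(N-1),
\]
whether or not $\Psi$ is a critical point. The Lagrange multipliers of a Palais-Smale sequence below the threshold are therefore negative, uniformly, and this makes the equations coercive up to compact terms.

Both ingredients have a history. That negative multipliers lead to strong convergence goes back to Lions~\cite{Lions}, who derived their sign from Morse-type information. The closest work to ours is that of Ashida~\cite{Ashida}. He applied Koopmans' identity in the same way to exact solutions in the Coulomb case, and obtained their compactness from uniform exponential decay, in order to count critical values. We have not found the identity applied to Palais-Smale sequences. Our argument uses the sign of the interaction, and does not cover the extension in~\cite{JeoJin}.

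The same identity bounds the minimax levels on both sides by one-particle eigenvalues. This replaces the second use of geometric methods in~\cite{Lewin}, as well as the appeal to the existence and exponential decay of minimizers. Our compactness estimate also applies to Galerkin approximations, so that finite-dimensional Morse theory suffices for the bound on the index. Only textbook results are quoted in the proofs.

Section~\ref{sec:main} contains the notation and the statements. These are proved, in order, in Sections~\ref{sec:PS}--\ref{sec:atoms}.

\section{Main results}\label{sec:main}

\subsection{The $N$-particle Schr\"odinger Hamiltonian}
As in~\cite{Lewin}, functions are real-valued and there is no spin. We write $\|\cdot\|$ and $\pscal{\cdot,\cdot}$ for the norm and scalar product of $L^2$, and use the latter also for the duality between $H^1$ and $H^{-1}$. Throughout the paper,
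\begin{equation}\label{eq:ass}
\boxed{V,w\in L^{3/2}(\R^3)+L^\infty_\epsilon(\R^3),\qquad w\text{ is even},\qquad w\geq0,}
\end{equation}
where the subscript $\epsilon$ means that the bounded part can be taken arbitrarily small. By the theorems of Sobolev and Rellich, multiplication by $|U|^{1/2}$ is compact from $H^1(\R^3)$ to $L^2(\R^3)$ for every $U$ in this class. In particular
\[
h:=-\Delta+V\geq-\tfrac12\Delta-C.
\]
We denote by $\cE^V$ the quadratic form of
\[
H^V(N)=\sum_{j=1}^N\big(-\Delta_{x_j}+V(x_j)\big)+\sum_{j<\ell}w(x_j-x_\ell),
\]
which is continuous on the antisymmetric functions in $H^1(\R^{3N})$.

The min-max values of a self-adjoint operator $A$, bounded from below, are
\begin{equation}\label{eq:minmax}
\lambda_m(A)=\inf_{\dim W=m}\ \max_{\substack{u\in W\\ \|u\|=1}}\pscal{u,Au}
=\sup_{v_1,\dots,v_{m-1}}\ \inf_{\substack{u\perp v_1,\dots,v_{m-1}\\ \|u\|=1}}\pscal{u,Au},
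\end{equation}
with $W$ and $u$ in the form domain. If $A$ is a form-compact perturbation of $-\Delta$, then its essential spectrum is $[0,\infty)$, hence $\lambda_m(A)\leq0$ and $\lambda_m(A)\to0$; see~\cite[Sec.~XIII.1 and XIII.4]{ReeSim}.

\subsection{Hartree-Fock theory}
The Hartree-Fock manifold $\cM\subset H^1(\R^{3N})$ consists of the determinants
\[
\Psi=\phi_1\wedge\cdots\wedge\phi_N=(N!)^{-1/2}\det\big(\phi_i(x_j)\big)
\]
whose \emph{orbitals} $\phi_j\in H^1(\R^3)$ are orthonormal in $L^2$. The orbitals are determined by $\Psi$ up to a rotation in $SO(N)$. We set $J^V(N)=\inf_\cM\cE^V$ and
\[
B(u,v)(x,y)=\sqrt{w(x-y)/2}\;\big(u(x)v(y)-u(y)v(x)\big).
\]
The energy of $\Psi$ and its mean-field operator $h_\Psi$ are given by
\begin{align}
\cE^V(\Psi)&=\sum_j\pscal{\phi_j,h\phi_j}+\sum_{j<\ell}\|B(\phi_j,\phi_\ell)\|^2,\label{eq:energy}\\
\pscal{u,h_\Psi v}&=\pscal{u,hv}+\sum_\ell\pscal{B(u,\phi_\ell),B(v,\phi_\ell)}.\label{eq:h}
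\end{align}
In other words, $h_\Psi v=hv+\sum_\ell\big((w*\phi_\ell^2)v-(w*(\phi_\ell v))\phi_\ell\big)$. The empty determinant has energy $J^V(0)=0$ and mean-field operator $h$.

By Young's inequality, $w*u^2\in L^{3/2}+L^\infty_\epsilon$ for $u\in L^2$, and
\begin{equation}\label{eq:B}
\|B(u,v)\|^2\leq2\int_{\R^3}(w*u^2)\,v^2\leq C\|u\|^2\|v\|^2_{H^1}.
\end{equation}
Thus \emph{for fixed $u$, the map $v\mapsto B(u,v)$ is compact from $H^1(\R^3)$ to $L^2(\R^6)$}. In particular $h_\Psi$ is a form-compact perturbation of $-\Delta$. Note also that $h_\Psi\geq h$.

Let $\Phi$ be a determinant of $N-1$ particles, and let $u\in H^1$ be normalized and orthogonal to its orbitals. Comparing~\eqref{eq:energy} and~\eqref{eq:h} gives \emph{Koopmans' identity}
\begin{equation}\label{eq:Koopmans}
\boxed{\cE^V(\Phi\wedge u)=\cE^V(\Phi)+\pscal{u,h_\Phi u}.}
\end{equation}
We may take for $\Phi$ the determinant $\Psi^j$ obtained by deleting $\phi_j$ from $\Psi$. Since $B(\phi_j,\phi_j)=0$, we have $h_{\Psi^j}\phi_j=h_\Psi\phi_j$. Hence, for \emph{every} $\Psi\in\cM$ and every choice of orbitals,
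\begin{equation}\label{eq:mu}
\boxed{\mu_j:=\pscal{\phi_j,h_\Psi\phi_j}=\cE^V(\Psi)-\cE^V(\Psi^j)\leq\cE^V(\Psi)-J^V(N-1).}
\end{equation}

Now let $u\in H^1$ be normalized and orthogonal to all the orbitals of $\Psi$, and define $\Psi(t)$ by changing $\phi_j$ into $\phi_j\cos t+u\sin t$. By~\eqref{eq:Koopmans},
\begin{equation}\label{eq:variation}
\cE^V(\Psi(t))=\cE^V(\Psi)+\sin(2t)\,\pscal{u,h_\Psi\phi_j}+\sin^2(t)\,\pscal{u,(h_{\Psi^j}-\mu_j)u}.
\end{equation}
The velocities $\Psi'(0)=\pm\Psi^j\wedge u$ span the tangent space of $\cM$. So $\Psi$ is a critical point of $\cE^V$ on $\cM$ if and only if, once the orbitals have been rotated to make the matrix $\pscal{\phi_i,h_\Psi\phi_j}$ diagonal, they solve the Hartree-Fock equations
\begin{equation}\label{eq:HF}
(h_\Psi-\mu_j)\phi_j=0,\qquad j=1,\dots,N.
\end{equation}
If the orbitals are restricted to a finite-dimensional space $X\subset H^1$, the same holds with~\eqref{eq:HF} tested only against functions in $X$. The \emph{Morse index} of a critical point is the largest dimension of a space of tangent vectors on which the Hessian is negative definite.

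\subsection{Hartree-Fock excited states}
The four statements below are those of~\cite[Thm.~2, Lem.~3, Thm.~4 and Thm.~5]{Lewin}.

\subsubsection{Palais-Smale condition}

\begin{theorem}[Compactness below the threshold]\label{thm:PS}
Assume~\eqref{eq:ass}. Let $\Psi_n=\phi_{1,n}\wedge\cdots\wedge\phi_{N,n}\in\cM$ satisfy $\cE^V(\Psi_n)\to c<J^V(N-1)$ and
\[
(h_{\Psi_n}-\nu_{j,n})\phi_{j,n}\to0\quad\text{in }H^{-1}(\R^3),\qquad j=1,\dots,N,
\]
for some real numbers $\nu_{j,n}$. Along a subsequence, the orbitals converge in $H^1(\R^3)$ and $\Psi_n$ converges in $H^1(\R^{3N})$ to a critical point. Moreover, for each $c<J^V(N-1)$, the critical points of energy at most $c$ form a compact set.
\end{theorem}

\subsubsection{Minimax levels}
For $k\geq1$, Lewin's levels are
\begin{equation}\label{eq:ck}
\boxed{c_k^V(N)=\inf_{\substack{f:\,\bS^{k-1}\to\cM\\ \text{odd, continuous}}}\ \max_{\omega\in\bS^{k-1}}\cE^V(f(\omega)).}
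\end{equation}

\begin{lemma}[Properties of the levels]\label{lem:ck}
Assume~\eqref{eq:ass}. The sequence $c_k^V(N)$ is non-decreasing, starts at $c_1^V(N)=J^V(N)$, converges to $J^V(N-1)$, and satisfies $c_k^V(N)\geq\lambda_k(H^V(N))$.
\end{lemma}

The main theorem is the following.

\begin{theorem}[Existence of excited states]\label{thm:main}
Assume~\eqref{eq:ass} and $c_k^V(N)<J^V(N-1)$. Then $\cE^V$ has a critical point $\Psi\in\cM$ of energy $c_k^V(N)$ and Morse index at most $k-1$. Its orbitals can be chosen to solve~\eqref{eq:HF}, and then
\[
\mu_j\leq c_k^V(N)-J^V(N-1)<0,\qquad \mu_j\leq\lambda_{N+k-1}(h_\Psi),\qquad j=1,\dots,N.
\]
\end{theorem}

\subsubsection{Application to atoms and molecules}

\begin{theorem}[Infinitely many excited states]\label{thm:atoms}
Let $w(x)=|x|^{-1}$ and $V(x)=-\sum_{m=1}^Mz_m|x-R_m|^{-1}$, with $z_m>0$ and $R_m\in\R^3$. Set $Z=\sum_mz_m$. If $N<Z+1$, then $c_k^V(N)<J^V(N-1)$ for every $k\geq1$. Consequently, the interval $\big(J^V(N),J^V(N-1)\big)$ contains a sequence of critical values converging to $J^V(N-1)$.
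\end{theorem}

\section{Proof of Theorem~\ref{thm:PS} on the Palais-Smale property}\label{sec:PS}

\subsection{A coercivity estimate}
The next lemma contains all the compactness used in this paper. It is an estimate of the kind known as condition $(S)_+$ in the theory of monotone operators~\cite{Browder}.

\begin{lemma}[Coercivity below the threshold]\label{lem:coercive}
Let $\Psi_n=\phi_{1,n}\wedge\cdots\wedge\phi_{N,n}\in\cM$ satisfy $\limsup\cE^V(\Psi_n)<J^V(N-1)$, and set
\[
\mu_{j,n}=\pscal{\phi_{j,n},h_{\Psi_n}\phi_{j,n}},\qquad g_{j,n}=(h_{\Psi_n}-\mu_{j,n})\phi_{j,n}.
\]
Then $\phi_{j,n}$ is bounded in $H^1$ and $g_{j,n}$ is bounded in $H^{-1}$. There is $\delta>0$ such that, along a subsequence and for all $j$, we have $\phi_{j,n}\wto\phi_j$ in $H^1$ and
\begin{equation}\label{eq:coercive}
\boxed{\delta\,\|\phi_{j,n}-\phi_j\|_{H^1}^2\leq\pscal{\phi_{j,n}-\phi_j,\,g_{j,n}}+o(1).}
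\end{equation}
\end{lemma}

\begin{proof}
The orbitals are bounded in $H^1$ by~\eqref{eq:energy}, since $h\geq-\frac12\Delta-C$. By~\eqref{eq:B}, $\mu_{j,n}$ and $g_{j,n}$ are bounded too. We extract a subsequence along which all the orbitals converge weakly in $H^1$ and almost everywhere. By~\eqref{eq:mu}, there is $\delta\in(0,1]$ such that $\mu_{j,n}\leq-\delta$ for large $n$.

Fix $j$ and put $r_n=\phi_{j,n}-\phi_j$. Then
\[
\pscal{r_n,g_{j,n}}=\pscal{r_n,(h_{\Psi_n}-\mu_{j,n})r_n}+\pscal{r_n,(h_{\Psi_n}-\mu_{j,n})\phi_j}.
\]
Since $h_{\Psi_n}\geq-\Delta+V$ and $\int Vr_n^2\to0$, the first term is at least $\delta\|r_n\|_{H^1}^2+o(1)$. The second term equals
\[
\pscal{r_n,(h-\mu_{j,n})\phi_j}+\sum_\ell\pscal{B(r_n,\phi_{\ell,n}),B(\phi_j,\phi_{\ell,n})},
\]
and it tends to $0$. Indeed, $r_n\wto0$ in $H^1$. Next, $B(r_n,\phi_{\ell,n})$ is bounded in $L^2(\R^6)$ and tends to $0$ almost everywhere, hence weakly. Finally, $B(\phi_j,\phi_{\ell,n})$ converges strongly, because $B(\phi_j,\cdot)$ is compact.
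\end{proof}

\subsection{Proof of Theorem~\ref{thm:PS}}
Lemma~\ref{lem:coercive} applies, so the orbitals are bounded in $H^1$. Testing the hypothesis against $\phi_{j,n}$ gives $\mu_{j,n}-\nu_{j,n}\to0$, hence $g_{j,n}\to0$ in $H^{-1}$. By~\eqref{eq:coercive}, $\phi_{j,n}\to\phi_j$ strongly in $H^1$ along a subsequence. The $\phi_j$ are therefore orthonormal, $\Psi_n\to\phi_1\wedge\cdots\wedge\phi_N$ in $H^1(\R^{3N})$, and~\eqref{eq:HF} holds by continuity. For the last assertion, apply this to a sequence of critical points, with orbitals solving~\eqref{eq:HF}.\qed

\section{Proof of Lemma~\ref{lem:ck} on the minimax levels}\label{sec:ck}

We use the Borsuk-Ulam theorem: an odd continuous map $\bS^{k-1}\to\R^d$ has a zero if $d<k$. It shows that the image of any $f$ in~\eqref{eq:ck} contains a state orthogonal to $k-1$ prescribed vectors, so $c_k^V(N)\geq\lambda_k(H^V(N))$ by~\eqref{eq:minmax}. Monotonicity follows by restricting $f$ to an equator, and $c_1^V(N)=J^V(N)$ because $\bS^0=\{\pm1\}$. The limit comes from the next two bounds.

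\subsubsection*{Upper bound}
For every determinant $\Phi$ of $N-1$ particles,
\begin{equation}\label{eq:upper}
\boxed{c_k^V(N)\leq\cE^V(\Phi)+\lambda_{N+k-1}(h_\Phi).}
\end{equation}
Indeed, any space $W\subset H^1$ of dimension $N+k-1$ has a $k$-dimensional subspace orthogonal to the orbitals of $\Phi$. On the unit sphere of this subspace, the map $u\mapsto\Phi\wedge u$ is odd and continuous with values in $\cM$, and its energy is given by~\eqref{eq:Koopmans}. Minimizing over $W$ proves~\eqref{eq:upper}. As $\lambda_{N+k-1}(h_\Phi)\leq0$, minimizing over $\Phi$ gives $c_k^V(N)\leq J^V(N-1)$.

\subsubsection*{Lower bound}
For $m\geq N$ and $k>\binom mN$,
\begin{equation}\label{eq:lower}
\boxed{c_k^V(N)\geq J^V(N-1)+\lambda_{m+1}(h).}
\end{equation}
To see this, fix $v_1,\dots,v_m\in L^2(\R^3)$ and $f$ as in~\eqref{eq:ck}. Some $\Psi=\phi_1\wedge\cdots\wedge\phi_N$ in the image of $f$ is orthogonal to the $\binom mN$ vectors $v_{i_1}\wedge\cdots\wedge v_{i_N}$. This says that all the $N\times N$ minors of the matrix $(\pscal{v_i,\phi_j})$ vanish. Hence the span of the $\phi_j$ contains a unit vector $u$ orthogonal to every $v_i$. Writing $\Psi=\pm\Phi\wedge u$, we get from~\eqref{eq:Koopmans} and $h_\Phi\geq h$ that
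\[
\cE^V(\Psi)\geq J^V(N-1)+\pscal{u,hu}.
\]
The second formula in~\eqref{eq:minmax} now gives~\eqref{eq:lower}. Since $\lambda_{m+1}(h)\to0$, we conclude that $c_k^V(N)\to J^V(N-1)$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:existence}

In~\cite{Lewin}, the critical point and the bound on its index are deduced from the Palais-Smale condition by quoting an infinite-dimensional minimax theorem of Ghoussoub~\cite{Ghoussoub}. A reader who takes that route can pass from Theorem~\ref{thm:PS} directly to Step~3 below. Lemma~\ref{lem:coercive} allows us to use only the finite-dimensional case, whose classical proof we include. For index bounds of this type, see also~\cite{BahLio,LazSol}.

\begin{lemma}[Finite-dimensional minimax]\label{lem:Morse}
Let $K=-K$ be a compact smooth submanifold of $\R^d\setminus\{0\}$, without boundary, which admits odd continuous maps $f:\bS^{k-1}\to K$. For a smooth even function $F$ on $K$, set $c(F)=\inf_f\max F\circ f$. Then $F$ has a critical point at the level $c(F)$, of Morse index at most $k-1$.
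\end{lemma}

\begin{proof}
We use two facts of Morse theory on the manifold $K/\{\pm1\}$; see~\cite[\S3 and Cor.~6.8]{Milnor}. Smooth functions with only nondegenerate critical points are dense in $C^2$. For such a function $F$, any $c$ and small $\epsilon>0$, the set $\{F\leq c+\epsilon\}$ deformation retracts onto $\{F\leq c-\epsilon\}$ with one cell attached for each critical point at the level $c$, the dimension of the cell being the index.

Suppose that $F$ is such a function and that the conclusion fails at $c=c(F)$. Then all the attached cells have dimension at least $k$. An odd map $f$ with $F\circ f\leq c+\epsilon$ induces a map from $\R P^{k-1}$ into $\{F\leq c+\epsilon\}$. As $\R P^{k-1}$ has dimension $k-1$, cellular approximation deforms this map into $\{F\leq c-\epsilon\}$. The deformation lifts to a homotopy of maps $\bS^{k-1}\to K$ starting at $f$, and these are odd by uniqueness of lifts. This contradicts the definition of $c$.

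In general, let $F_i\to F$ in $C^2$, with $F_i$ even and nondegenerate. Then $c(F_i)\to c(F)$, and the critical points just found accumulate at a critical point of $F$ at the level $c(F)$. Its index is at most $k-1$, since a $k$-dimensional space on which the Hessian is negative definite would persist for large $i$.
\end{proof}

Let $X_n\subset H^1(\R^3)$ be increasing finite-dimensional spaces with dense union and $\dim X_n\geq N+k-1$. Let $P_n$ be the $H^1$-orthogonal projection onto $X_n$. The determinants with orbitals in $X_n$ form a compact manifold $\cM_n\subset\cM$, the oriented Grassmannian. Call $c_{k,n}\geq c_k^V(N)$ the level~\eqref{eq:ck} with $\cM_n$ in place of $\cM$. Admissible maps exist, as in the proof of~\eqref{eq:upper}.

We parametrize $\cM$ by the smooth map
\[
\pi(u_1,\dots,u_N)=\frac{u_1\wedge\cdots\wedge u_N}{\|u_1\wedge\cdots\wedge u_N\|},
\]
defined on linearly independent families in $(H^1)^N$. It has smooth local right inverses. Indeed, near $\phi_1\wedge\cdots\wedge\phi_N$ we have $\Psi=\pi(\gamma_\Psi\phi_1,\dots,\gamma_\Psi\phi_N)$, where $\gamma_\Psi$ is the $L^2$-orthogonal projection onto the span of the orbitals of $\Psi$. Its kernel is $N\int\Psi(x,Y)\Psi(y,Y)\,dY$, so $\gamma_\Psi\phi_j\in H^1$ is a continuous quadratic function of $\Psi$.

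\subsubsection*{Step 1: convergence of the levels}
Let $f$ be as in~\eqref{eq:ck}. Write $f(\omega)=\pi(u_1,\dots,u_N)$ and set $f_n(\omega)=\pi(P_nu_1,\dots,P_nu_N)$. Two choices of the $u_j$ differ by a matrix of positive determinant and give the same value. The sphere is covered by finitely many compact sets on which the $u_j$ can be chosen continuous in $\omega$, and $P_n\to1$ uniformly on compact subsets of $H^1$. Hence, for large $n$, $f_n$ is a well-defined odd continuous map into $\cM_n$, and $f_n\to f$ uniformly. It follows that $c_{k,n}\to c_k^V(N)$.

\subsubsection*{Step 2: convergence of the critical points}
Lemma~\ref{lem:Morse} gives a critical point $\Psi_n$ of $\cE^V$ on $\cM_n$, of energy $c_{k,n}$ and index at most $k-1$. We choose its orbitals so that the $g_{j,n}$ of Lemma~\ref{lem:coercive} vanish on $X_n$. That lemma applies by Step~1, and
\[
\pscal{\phi_{j,n}-\phi_j,g_{j,n}}=\pscal{P_n\phi_j-\phi_j,g_{j,n}}\to0.
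\]
Thus $\phi_{j,n}\to\phi_j$ strongly in $H^1$ along a subsequence. The state $\Psi=\phi_1\wedge\cdots\wedge\phi_N\in\cM$ has energy $c_k^V(N)$, and it solves~\eqref{eq:HF} because $\bigcup X_n$ is dense.

Suppose that its index is at least $k$. Then the second derivative of $\cE^V\circ\pi$ at $(\phi_j)_j$ is negative definite on a $k$-dimensional space $W\subset(H^1)^N$. By continuity, for large $n$ the second derivative at $(\phi_{j,n})_j$ is negative definite on the $k$-dimensional space $P_nW\subset X_n^N$. On $X_n^N$, this second derivative is the pull-back by $\pi$ of the Hessian of $\cE^V|_{\cM_n}$ at $\Psi_n$. This contradicts the bound on the index of $\Psi_n$.

\subsubsection*{Step 3: the orbital energies}
The first bound on $\mu_j$ is~\eqref{eq:mu}. The second comes from varying one orbital, as in~\cite{Lions,Lewin}. Suppose that $\lambda_{N+k-1}(h_\Psi)<\mu_j$. The spectral subspace of $h_\Psi$ for $(-\infty,\mu_j)$ then has dimension at least $N+k-1$, and it is orthogonal to $\phi_j$. It therefore contains a $k$-dimensional space orthogonal to all the orbitals. For a unit vector $u$ in that space, \eqref{eq:variation} shows that the Hessian in the direction $\Psi^j\wedge u$ equals
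\[
2\pscal{u,(h_{\Psi^j}-\mu_j)u}\leq2\pscal{u,(h_\Psi-\mu_j)u}<0.
\]
The index of $\Psi$ would be at least $k$, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:atoms}}\label{sec:atoms}

We argue by induction on $N$. There is a determinant $\Phi$ of $N-1$ particles with $\cE^V(\Phi)=J^V(N-1)$. For $N=1$ it is the empty one. For $N\geq2$ it is provided by Theorem~\ref{thm:main} with $k=1$, since $c_1^V(N-1)<J^V(N-2)$ by the induction hypothesis. In view of~\eqref{eq:upper}, it suffices to prove that $\lambda_{N+k-1}(h_\Phi)<0$. We do this with radial trial functions, following~\cite{LieSim,Lions}.

The Coulomb kernel is positive definite, so the exchange term can only lower $\pscal{u,h_\Phi u}$. By Newton's theorem, the average of $|x-y|^{-1}$ over the sphere $|x|=r$ is $1/\max(r,|y|)$; see~\cite[Ch.~9]{LieLos} for both facts. For a radial $u$ supported in $\{|x|>\max_m|R_m|\}$, we obtain
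\[
\pscal{u,h_\Phi u}\leq\int_{\R^3}|\nabla u|^2-(Z-N+1)\int_{\R^3}\frac{u(x)^2}{|x|}\,dx.
\]
Fix a space of dimension $N+k-1$ of smooth radial functions supported in $\{1<|x|<2\}$, and dilate it by a factor $L$. For $L$ large, \eqref{eq:minmax} gives
\[
\lambda_{N+k-1}(h_\Phi)\leq\frac{C}{L^2}-\frac{Z-N+1}{2L}<0,
\]
with $C$ independent of $L$. This proves $c_k^V(N)<J^V(N-1)$ for all $k$. These levels are critical values by Theorem~\ref{thm:main}, and they converge to $J^V(N-1)>J^V(N)$ by Lemma~\ref{lem:ck}.\qed

\end{document}
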